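\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{tikz}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\unitv}[1]{\mathbf{\hat{#1}}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{An exactly reciprocal Bose-Einstein condensate Sagnac interferometer
in an imperfect trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a trapped-atom Sagnac interferometer in which the phase offset
from the trap cancels to all orders. Four wave packets are launched from a
condensate into closed loops, and each is made to interfere with the atoms
left at rest. If those atoms remain stationary and the packets do not
interact among themselves, the output phase is exactly odd in the rotation
rate. This holds for any static potential, beam alignment, reflection
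efficiency, and number of loops. In any harmonic trap with ideal pulses,
the phase is also independent of the initial state and of linear
vibrations. The area grows linearly with the number of loops, while the
alignment tolerances stay fixed. We prove that no two-path Bragg sequence,
single or dual, can sense rotation with a phase independent of the trap.
The work is theoretical.
\end{abstract}

\maketitle

Atoms of mass $m$ that circle an area $A$ on a platform rotating at rate
$\Omega$ acquire a Sagnac phase $2m\Omega A/\hbar$. Instruments with freely
falling atoms measure this phase very well \cite{Durfee06,Gautier22}, but
they are large. Confining the atoms allows a long measurement in a small
volume \cite{Wu07}. Burke and Sackett showed that a condensate in a weak
linear trap can be made to enclose area by splitting it along one axis
while it oscillates along another \cite{Burke09}. They reached an effective
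area of 0.1~mm$^2$, with a limit set partly by the phase noise from
fluctuations of the initial velocity. Effective areas have since grown to
8.2~mm$^2$ with a dual interferometer in a cylindrically symmetric trap
\cite{Moan20,Beydler24}, and to 8.7~mm$^2$ with a moving optical guide
\cite{Krzyzanowska23,Pandey25}.

The trap, however, contributes a phase of its own \cite{West19}. The dual
interferometer removes it to first order in the imperfections. Luo
{\em et al.}\ found dozens of second-order terms, many growing as the
square of the number of orbits, and concluded that an accuracy of
$10^{-9}$~rad/s requires the imperfections to be controlled at the
$10^{-5}$ level \cite{Luo21}. In the experiment of \cite{Beydler24}, the
trap phase could only be placed within $\pm 20$~rad, compared to 0.5~rad
from the Earth's rotation. Here we describe a design in which the offset
from static imperfections vanishes identically. The potential need not be
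harmonic, symmetric, or even known.

The idea is to leave most of the condensate at rest in the center of the
trap. We call these atoms the parent. Two standing waves launch four small
packets from it, and the packets travel around the two lobes of
Fig.~\ref{fig:tra}, one in each direction on each lobe. Each lobe has the
form of the loop used in \cite{Burke09}. When the packets return, each is
compared with the parent, and the four phases are combined.

\begin{figure}
\begin{tikzpicture}[scale=1.1,>=stealth]
\draw[domain=0:360,samples=120,smooth]
 plot ({2.6*sin(\x)},{-1.3*sin(2*\x)});
\draw[->,very thick] (0,0)--(0.6,-0.6) node[below left]{$1$};
\draw[->,very thick] (0,0)--(0.6,0.6) node[above left]{$2$};
\draw[->,very thick] (0,0)--(-0.6,0.6) node[below left]{$-1$};
\draw[->,very thick] (0,0)--(-0.6,-0.6) node[above left]{$-2$};
\fill[gray] (0,0) circle (0.13);
\draw[->] (-3.4,-1.3)--(-2.9,-1.3) node[right]{$x$};
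\draw[->] (-3.4,-1.3)--(-3.4,-0.8) node[above]{$y$};
\end{tikzpicture}
\caption{\label{fig:tra} Packet trajectories, drawn for
$\omega_y=2\omega_x$. The gray disk is the parent condensate and the arrows
show the launch directions. Packets $\pm1$ circulate counterclockwise and
packets $\pm2$ clockwise.}
\end{figure}

Our technique combines two known ideas. A fiber gyroscope is strictly
reciprocal only if the light enters and leaves through the same single mode
\cite{Ulrich80}. Japha {\em et al.}\ used time-reversal symmetry in a
related way for atoms in a single-mode guide \cite{Japha07}. A weak trap
has a great many modes, and the role of the parent here is to select the
right one automatically. The second idea comes from the three-path contrast
interferometer of Gupta {\em et al.}\ \cite{Gupta02}, which rejects
vibrations by adding the phases of two opposite packets relative to atoms
at rest. Our device is a pair of contrast interferometers that enclose area
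and are time reverses of each other.

We first specify the nominal sequence, for a harmonic trap with frequencies
$(\omega_x,\omega_y,\omega_z)$ and $\omega_y\leq2\omega_x$. At $t=0$,
packet $j=\pm1,\pm2$ receives momentum $\hbar\vec{k}_j$, with
$\hbar\vec{k}_1=m(v_x,-v_y,0)$, $\hbar\vec{k}_2=m(v_x,v_y,0)$, and
$\vec{k}_{-j}=-\vec{k}_j$. One loop takes a time $T_0=\pi/\omega_x$. Bragg
reflections along $y$ are applied at $T_0/2\mp u$, where $u$ is the
smallest non-negative solution of
\begin{equation}
2\sin\omega_y u=\sin(\omega_yT_0/2).
\label{eq:close}
\end{equation}
This makes $y=0$ at $T_0/2$. The $y$ motion is then odd about that time, so
each packet is back at the origin at $T_0$. A reflection along $x$ starts
the next loop, and the packets are detected at $T=nT_0$.

In one loop, packet 1 therefore receives the kicks
\begin{equation}
\vec{k}_1,\quad \vec{k}_2-\vec{k}_1,\quad \vec{k}_1-\vec{k}_2,\quad
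\vec{k}_2
\label{eq:kicks}
\end{equation}
at times $0$, $T_0/2-u$, $T_0/2+u$, and $T_0$. The last kick of one loop
and the first of the next make up the $x$ reflection, and the last kick of
all represents the detection. Packet 2 receives the same kicks in reverse
order, and packets $-1$ and $-2$ receive their negatives. If the launching
beams have wave vectors $\pm\vec{k}_1/2$ and $\pm\vec{k}_2/2$, then both
reflections are second-order Bragg transitions driven by pairs of those
same beams.

To find the area $A=\oint x\,dy$ of packet 1, consider the product
$\dot x\dot y$. It goes from $-v_xv_y$ to $v_xv_y$ during a loop, and it
jumps by $2v_xv_y\sin\omega_xu$ at each $y$ reflection. In between, its
derivative is $-\omega_x^2x\dot y-\omega_y^2y\dot x$, which integrates to
$-(\omega_x^2-\omega_y^2)A$. Thus
\begin{equation}
A=\frac{2v_xv_y\,(2\sin\omega_xu-1)}{\omega_x^2-\omega_y^2},
\label{eq:area}
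\end{equation}
with the limit understood if $\omega_x=\omega_y$. For $\omega_y=2\omega_x$
we have $u=0$, and a single loop needs no reflection pulses at all.

We now define the signal without assuming that the apparatus follows this
nominal description. In the frame of the platform, the launched atoms
evolve under
\begin{equation}
H(t)=\frac{p^2}{2m}+V(\vec{r},t)-\bm{\Omega}\cdot\vec{L},
\label{eq:H}
\end{equation}
with propagator $U$ from $0$ to $T$. Here $V$ includes the actual trap,
gravity, the mean field of the parent, and the actual optical potentials of
the reflection pulses. It may have a negative imaginary part describing
loss. We neglect interactions among the launched atoms and their effect on
the parent, as is appropriate when few atoms are launched.

The potential of standing wave $j$ is proportional to $g_j+g_j^*$, where
$g_j(\vec{r})\approx e^{i\vec{k}_j\cdot\vec{r}}$ includes any misalignment,
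wavefront distortion, and intensity variation. We set $g_{-j}=g_j^*$ and
scale so that $|g_j|\leq1$. Let $\psi$ and $\chi$ be the normalized wave
functions of the parent at times $0$ and $T$. The launch pulse creates the
wave $\epsilon\sum_je^{i\beta_j}g_j\psi$, with amplitude $\epsilon$ and
adjustable phases $\beta_j$. At time $T$, the returning atoms and the
parent form density gratings. Their amplitudes, as seen by the same
standing waves, are
\begin{equation}
z_l=\epsilon\sum_jS_{lj}e^{i\beta_j},\qquad
S_{lj}=\int\chi^*g_l\,U\,g_j\psi\;d^3r .
\label{eq:S}
\end{equation}

The intended paths are $S_{2,1}$, $S_{-2,-1}$, $S_{1,2}$, and $S_{-1,-2}$.
Imperfect reflections give rise to the other elements. We define the output
phase as
\begin{equation}
\Phi=\arg Z,\qquad Z=PQ^*,
\label{eq:Z}
\end{equation}
whenever $Z\neq0$, with
\begin{align}
P&=S_{2,1}S_{-2,-1}+S_{2,-1}S_{-2,1},\nonumber\\
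Q&=S_{1,2}S_{-1,-2}+S_{-1,2}S_{1,-2}.
\end{align}
This is similar to the closure phase of radio astronomy \cite{Jennison58}.
It is obtained from the gratings through
\begin{equation}
\left\langle z_2z_{-2}z_1^*z_{-1}^*\,
e^{-i(\beta_1+\beta_{-1}-\beta_2-\beta_{-2})}\right\rangle=\epsilon^4Z,
\label{eq:corr}
\end{equation}
where the average is over independent, uniformly distributed $\beta_j$.
Indeed, a term survives the average only if $z_2z_{-2}$ supplies the phases
$\beta_{\pm1}$ and $z_1z_{-1}$ supplies $\beta_{\pm2}$. If there are no
stray paths, no averaging is needed.

The gratings can be observed by light scattering, as in \cite{Gupta02},
with heterodyne detection to give their phases. Alternatively, a second
weak pulse can launch reference waves $\epsilon'e^{i\gamma_l}g_l^*\chi$.
To leading order, the population of each output momentum is then
$2\epsilon'\,{\rm Re}(e^{-i\gamma_l}z_l)$ plus terms independent of the
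$\gamma$'s. Multiplying the four populations together with
$e^{i(\gamma_2+\gamma_{-2}-\gamma_1-\gamma_{-1})}$ and averaging over the
$\gamma$'s yields the product of the $z$'s in (\ref{eq:corr}). All of these
phases can be controlled by modulating the standing waves at the recoil
resonance. The modulation phase sets $\beta_j+\beta_{-j}$, and the position
of the standing wave sets $\beta_j-\beta_{-j}$. Only the sums need to be
known.

Our main result is the following. Suppose that the pulse sequence is
symmetric in time, $V(\vec{r},t)=V(\vec{r},T-t)$, and that the parent stays
in a nondegenerate stationary state, such as the ground state. Then
\begin{equation}
Z(-\bm{\Omega})=Z(\bm{\Omega})^*,\qquad Z(0)=|P|^2 .
\label{eq:main}
\end{equation}
In particular, $\Phi$ is exactly zero when the platform is not rotating,
whatever the spatial forms of $V$ and the $g_j$.

To prove this, we take transposes in the position representation. The
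kinetic energy and any function of $\vec{r}$, real or complex, are
symmetric operators, while $\vec{L}^\tp=-\vec{L}$. Transposition also
reverses the order of the factors in a time-ordered exponential. Therefore
$U^\tp$ is the propagator for the potential $V(\vec{r},T-t)$ and rotation
$-\bm{\Omega}$. Define the reverse of any run to have this potential and
rotation, with a parent that starts in $\chi^*$ and ends in $\psi^*$. Its
amplitudes are
\begin{equation}
S^{\rm rev}_{lj}=\int\psi\,g_l\,U^\tp g_j\chi^*\,d^3r=S_{jl}.
\label{eq:rev}
\end{equation}
Reversal thus exchanges $P$ and $Q$.

For a stationary parent, $\chi=e^{-i\theta}\psi$, and $\psi^*$ is the
corresponding stationary state at $-\bm{\Omega}$. It has the same density
and so produces the same mean field. With a symmetric sequence, the
reversed run is then just the original experiment at $-\bm{\Omega}$, up to
a constant phase of the parent that drops out of (\ref{eq:S}). Hence
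$Q(\bm{\Omega})=P(-\bm{\Omega})$, which gives (\ref{eq:main}). No
semiclassical or perturbative approximation to $U$ has been made, so every
stray path is included.

It is instructive to see why the parent is needed. Take $\bm{\Omega}=0$
and a symmetric sequence, and write $M=g_lUg_j$. The two directions of
travel produce the waves $M\psi$ and $M^\tp\psi$. These have the same
component $\sigma=\int\psi M\psi\,d^3r$ along $\psi^*$, so
\begin{equation}
M\psi=\sigma\psi^*+\zeta,\qquad M^\tp\psi=\sigma\psi^*+\zeta',
\end{equation}
with $\zeta$ and $\zeta'$ orthogonal to $\psi^*$. Interfering the packets
with each other measures $|\sigma|^2+\langle\zeta'\ket{\zeta}$, and nothing
forces the second term to be real. Interfering them with a stationary
parent discards $\zeta$ and $\zeta'$.

The same decomposition bounds the error if the parent is disturbed, for
instance by the reflection pulses. Let $\delta$ be the norm of the part of
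$\chi$ orthogonal to $\psi^*$. We have
$S_{lj}-S_{jl}=\langle\chi\ket{\zeta-\zeta'}$, and since $\|M\|\leq1$,
\begin{equation}
|S_{lj}-S_{jl}|\leq2\delta\sqrt{1-|\sigma|^2}.
\label{eq:bound}
\end{equation}
An error requires both a disturbed parent and an imperfect loop. Moreover,
Eq.~(\ref{eq:rev}) holds for any motion of the parent. If the initial
conditions fluctuate so that each run is as likely as its reverse, as for
thermally excited oscillations, then at $\bm{\Omega}=0$ the distribution of
$\Phi$ is symmetric about zero. Such fluctuations cause no bias in any
trap.

For the sequence without reflections, the mean-field description of the
parent can be dropped as well. Let $\rho$ be the thermal state of the
interacting gas, $\mathcal{U}$ its many-body propagator, and $\Gamma_j$ the
sum of $g_j$ over all atoms. To first order in $\epsilon$, the mean
gratings are determined by
\begin{equation}
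R_{lj}=\Tr\left(\rho\,
[\,\mathcal{U}^\dagger\Gamma_l\,\mathcal{U},\Gamma_j]\right).
\end{equation}
At $\bm{\Omega}=0$, the operators $\rho$, $\mathcal{U}$, and $\Gamma_j$ are
all symmetric. Transposing under the trace gives
$\Tr(\rho\,[\Gamma_j,\mathcal{U}\Gamma_l\,\mathcal{U}^\dagger])$, which
equals $R_{jl}$ because $\rho$ commutes with $\mathcal{U}$. This is the
Onsager relation \cite{Onsager31,Kubo57}. It shows that collisions with the
parent and with a thermal cloud also respect the symmetry.

We turn next to the initial-velocity noise that limited \cite{Burke09}. In
a harmonic trap it cancels in each run, and not only on average. Take the
potential to be $m\,\vec{r}\cdot K\vec{r}/2$ for any positive symmetric
matrix $K$, plus an arbitrary time-dependent uniform force representing
vibrations. We treat the pulses as ideal, so that only the intended paths
occur and pulse $a$ multiplies packet 1 by
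$\exp[i(\bm{\kappa}_a\cdot\vec{r}+\varphi_a)]$ at time $t_a$. The kicks
$\bm{\kappa}_a$ are those of (\ref{eq:kicks}), with no restriction on the
directions of $\vec{k}_1$ and $\vec{k}_2$, and the laser phases $\varphi_a$
are arbitrary. Factors common to all four packets cancel in $Z$ and are
omitted.

Let $\vec{r}(t)$ be the Heisenberg position operator in the absence of
pulses. For $t>t'$, its commutators are
$[r_\mu(t),r_\nu(t')]=-i\hbar G_{\mu\nu}(t-t')$, where $G(t)$ is the
classical displacement following a unit impulse. These are numbers, so the
exponentials can be combined exactly:
\begin{equation}
S_{2,1}=e^{i\Theta}\bra{\psi}e^{iX}\ket{\psi},
\label{eq:S21}
\end{equation}
with $X=\sum_a[\bm{\kappa}_a\cdot\vec{r}(t_a)+\varphi_a]$ and
\begin{equation}
\Theta=\frac{\hbar}{2}\sum_{t_b>t_a}
\bm{\kappa}_b\cdot G(t_b-t_a)\,\bm{\kappa}_a .
\label{eq:Theta}
\end{equation}
For packet $-1$, $X$ changes sign and $\Theta$ does not. Therefore
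$P=e^{2i\Theta}|\langle e^{iX}\rangle|^2$.

Packets $\pm2$ receive the kicks in reverse order, which replaces $G$ by
$G^\tp$ in (\ref{eq:Theta}). In the classical equation of motion, the trap
and centrifugal terms are symmetric matrices and the Coriolis term is
antisymmetric, so $G^\tp$ is the response at $-\bm{\Omega}$. We obtain
\begin{equation}
\Phi=2\left[\Theta(\bm{\Omega})-\Theta(-\bm{\Omega})\right].
\label{eq:harm}
\end{equation}
The initial state, the vibrations, and the laser phases have all
disappeared, and the offset is zero for every $K$.

The laser phases of ideal pulses cancel between packets $j$ and $-j$ in any
potential. This lets us restore the mean field of the parent. By the
harmonic potential theorem \cite{Dobson94}, an initial displacement, an
initial velocity, or a uniform force carries the whole gas rigidly along a
classical path $\bm{\xi}(t)$. That only shifts $\varphi_a$ by
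$\bm{\kappa}_a\cdot\bm{\xi}(t_a)$, so $Z$ keeps the value it has for a
parent at rest and (\ref{eq:main}) applies.

To evaluate the rotation signal, write the kicks as a force
$\vec{f}=\hbar\sum_a\bm{\kappa}_a\delta(t-t_a)$. At $\bm{\Omega}=0$, let
$\vec{r}_{\rm in}$ be the classical trajectory driven by $\vec{f}$ that is
at rest at the origin for $t<0$, and $\vec{r}_{\rm out}$ the one at rest
there for $t>T$. Then
$\Theta=(2\hbar)^{-1}\int\vec{f}\cdot\vec{r}_{\rm in}\,dt$ and
$\vec{r}_{\rm out}(t')=\int_{t>t'}G(t-t')\vec{f}(t)\,dt$. To first order,
rotation adds the force $-2m\bm{\Omega}\times\dot{\vec{r}}_{\rm in}$. The
change in $\Theta$ is the integral of this force against
$\vec{r}_{\rm out}/2\hbar$, so
\begin{equation}
\Phi=\frac{4m}{\hbar}\,\bm{\Omega}\cdot\int_0^T
\vec{r}_{\rm out}\times\dot{\vec{r}}_{\rm in}\,dt+O(\Omega^3).
\label{eq:scale}
\end{equation}
For closed loops the two trajectories coincide, and the linear term is
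$8mnA\Omega_z/\hbar$. The effective area is $4nA$, so the cancellations
cost none of the Sagnac phase.

Imperfections can still reduce the visibility, but in this model they do
not accumulate from loop to loop. Let the actual trap have axes
$\unitv{e}_\alpha$ and frequencies $\omega_\alpha$, and take
$\bm{\Omega}=0$. For a noninteracting ground state, Eq.~(\ref{eq:S21})
gives
\begin{equation}
-\ln|S_{2,1}|=\sum_\alpha\frac{\hbar}{4m\omega_\alpha}
\Big|\sum_a\unitv{e}_\alpha\cdot\bm{\kappa}_a\,
e^{i\omega_\alpha t_a}\Big|^2 .
\end{equation}
With $\theta_\alpha=\omega_\alpha T_0/2$, one loop contributes to the inner
sum a phase factor times
\begin{align}
F_\alpha={}&\unitv{e}_\alpha\cdot(\vec{k}_1+\vec{k}_2)\cos\theta_\alpha
\nonumber\\
&+i\,\unitv{e}_\alpha\cdot(\vec{k}_2-\vec{k}_1)
(\sin\theta_\alpha-2\sin\omega_\alpha u),
\end{align}
which vanishes for the nominal sequence. The $n$ loops form a geometric
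series of magnitude $|F_\alpha\sin n\theta_\alpha/\sin\theta_\alpha|$.
Hence, for every $n$,
\begin{equation}
|S_{2,1}|\geq\exp\left[-\sum_\alpha
\frac{\hbar|F_\alpha|^2}{4m\omega_\alpha\sin^2\theta_\alpha}\right],
\label{eq:vis}
\end{equation}
and likewise for the other three packets.

The same series bounds the free oscillations contained in
$\vec{r}_{\rm in}$ and $\vec{r}_{\rm out}$. Provided that no
$\sin\theta_\alpha$ is zero, both trajectories differ from the nominal one
by amounts of the order of the errors in $K$ and $\vec{k}_j$, uniformly in
$n$. The relative error of the scale factor in (\ref{eq:scale}) is then of
the same order. Periodic reflections have been used before to extend the
coherence time of a one-dimensional interferometer \cite{Kim22}. Here they
keep the loop out of resonance with the trap. Free circular orbits, in
contrast, are resonant, and their tolerance to trap asymmetry tightens as
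$1/n$ \cite{Beydler24}.

For example, consider $^{87}$Rb with a launch speed of 11.8~mm/s and
$v_x=v_y$, in the $2\pi\times(6.0,1.1,3.3)$~Hz trap of \cite{Burke09}. Then
$T_0=83$~ms and $u=20.6$~ms, and the effective area is 0.16~mm$^2$ per
loop. The values of $\sin\theta_\alpha$ are 1, 0.28, and 0.76. If the beams
are rotated together by 1~mrad about each axis, the bound (\ref{eq:vis}) is
about 0.85 for any number of loops. Larger areas call for weaker traps.
With $(\omega_x,\omega_y)=2\pi\times(0.5,1)$~Hz, a single loop with no
reflections takes 1~s, spans 5.3~mm, and gives $4A=19$~mm$^2$.

In comparing with other gyroscopes, one might ask whether a more elaborate
pulse sequence could give an ordinary interferometer the same immunity. It
cannot, even among harmonic traps. Consider two paths that receive any
finite sequences of ideal kicks $\bm{\kappa}^\pm_a$, starting from the
ground state of a static harmonic trap. We claim that if the phase at
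$\bm{\Omega}=0$ is the same for all $K$ in some open set, however small,
then the phase does not depend on $\bm{\Omega}$ either.

Set $\vec{d}_a=\bm{\kappa}_a^+-\bm{\kappa}_a^-$ and
$\vec{c}_a=(\bm{\kappa}_a^++\bm{\kappa}_a^-)/2$, with simultaneous kicks
merged. Combining the exponentials as before, the phase is a constant laser
term plus
\begin{equation}
\phi=\hbar\sum_{t_b>t_a}\vec{d}_b\cdot G(t_b-t_a)\,\vec{c}_a ,
\label{eq:two}
\end{equation}
which is the midpoint formula of \cite{Antoine03}. The differential phase
of a dual interferometer, by which we mean two such interferometers sharing
the same $\vec{d}_a$, also has this form, with $\vec{c}_a$ replaced by its
difference between the two. This covers the scheme of
\cite{Moan20,Beydler24,Luo21}.

At $\bm{\Omega}=0$ we have
$G(\tau)=\sum_\alpha\unitv{e}_\alpha\unitv{e}_\alpha^\tp
\sin(\omega_\alpha\tau)/(m\omega_\alpha)$. The mode with axis $\unitv{e}$
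and frequency $\omega$ therefore contributes
\begin{equation}
\frac{\hbar}{m\omega}\sum_{t_b>t_a}
(\unitv{e}\cdot\vec{d}_b)(\unitv{e}\cdot\vec{c}_a)\sin\omega(t_b-t_a).
\label{eq:mode}
\end{equation}
By assumption, this is constant when $\omega$ alone is varied over a small
interval. It is analytic in $\omega$ and tends to zero as
$\omega\rightarrow\infty$, so it vanishes identically. Since the trap can
also be rotated slightly, this holds for an open set of directions
$\unitv{e}$.

Suppose that some pair with $t_b>t_a$ has $\vec{d}_b\neq0$ and
$\vec{c}_a\neq0$. The largest delay among such pairs occurs just once, for
the last nonzero $\vec{d}_b$ and the first nonzero $\vec{c}_a$. Sines with
different delays are linearly independent, so for this pair
$(\unitv{e}\cdot\vec{d}_b)(\unitv{e}\cdot\vec{c}_a)=0$ on an open set of
directions. That is impossible for two nonzero vectors. Thus no such pair
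exists, and (\ref{eq:two}) vanishes for every $\bm{\Omega}$, proving the
claim. Our design escapes the argument because its two senses of
circulation are each compared with the parent, and so have different
$\vec{d}_a$.

The method does have costs. Only the launched atoms contribute to the
signal, so the shot noise is higher than if the whole condensate were used.
The population correlation described above is simple but inefficient, with
a scatter of order one radian per run. The packets must also overlap the
parent and not merely each other. The bound (\ref{eq:vis}) does not include
the loss of visibility from anharmonicity, interactions, or pulse errors,
which will limit $n$ in practice.

Some phase errors also lie outside (\ref{eq:main}). Interactions among the
launched atoms can produce a shift that vanishes with the launched
fraction, analogous to the Kerr effect in a fiber gyroscope \cite{Bergh82}.
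Drifts within a run break the time symmetry, as do any geometric phases
from the rotating field of a time-orbiting trap. Motion of the parent in an
anharmonic trap causes noise, and it can cause a bias if its statistics are
not reversible. Finally, the areas quoted here are design values, since we
have performed no experiment.

In summary, using a stationary condensate as the phase reference makes a
trapped-atom Sagnac interferometer exactly reciprocal. The offset from
static errors in the trap and beams, which survives at second order in the
dual interferometer, vanishes to all orders. In a harmonic trap the same
signal rejects initial-velocity noise and linear vibrations in every run,
and loops can be added without tightening the alignment. The trap then
needs to be tuned only well enough to give visible fringes and the desired
scale factor.

\end{document}
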